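# A Degree Bound for Surfaces which are Hyperplane Sections of Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** The main result, Theorem 1.1, bounds the degree of a smooth complex surface $X$ which is a hyperplane section of a threefold not covered by lines. The bound is $4c_2(X)$, with a correction when $X$ is ruled over a curve of genus at least 2. It holds in every Kodaira dimension, with no assumption on the type of the singularities of the threefold, and it is attained in arbitrarily large degree. We also obtain a Reider-type criterion for Bott vanishing on any surface with nef canonical class.

## 1. Introduction

A smooth surface in projective space is *extendable* if it is a hyperplane section of a threefold which is not a cone. The problem of deciding which surfaces are extendable, and in particular of bounding their degrees, goes back to Scorza and Fano; see [Lo] for a survey.

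For K3 surfaces the degree is at most 72, by Prokhorov's work on Fano threefolds [P1]. For Enriques surfaces it is at most 32, by Prokhorov [P2] and Knutsen, Lopez and Muñoz [KLM]. In positive Kodaira dimension there are results for elliptic surfaces by Lopez, Muñoz and Sierra [LMS]. There are also criteria in [KLM] which depend on an auxiliary base point free linear system. In this paper we give a bound for every smooth surface, depending only on its Euler number and, if it is ruled, on the genus of the base.

We work over $\mathbf C$. We write $c_2(X)$ for the topological Euler number of a smooth projective surface $X$. We say that $X$ is *ruled of genus* $g$ if it is birational to $Z\times\mathbf P^1$ for a curve $Z$ of genus $g$. Hyperplane sections are scheme-theoretic, so a threefold with a smooth hyperplane section has only finitely many singular points. A *rational curve* is an integral curve whose normalization is $\mathbf P^1$.

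We now recall the connection with cohomology. By the theorem of Zak and L'vovsky [Lo, Proposition 2.5], a smooth nondegenerate surface of degree greater than 2, with hyperplane class $H$, is not extendable if $H^1(X,T_X(-H))=0$. This group is dual to $H^1(X,\Omega^1_X(K_X+H))$, so its vanishing is an instance of Bott vanishing.

Totaro [T] determined when this group vanishes for ample $H$ of large degree on a K3 surface, using [P1]. Wang [W] treated elliptic surfaces over $\mathbf P^1$. Our second theorem is a criterion which applies to all minimal surfaces that are not ruled.

**Theorem 1.1:** *Let $W\subset\mathbf P^N$ be an integral threefold with a smooth hyperplane section $X$.*

*(a) If $W$ is not covered by lines, and $X$ is not ruled of genus $g\ge2$, then*
$$\deg X\le 4c_2(X).$$

*(b) If $W$ is not covered by lines, and $X$ is ruled of genus $g\ge1$, then*
$$\deg X\le 4c_2(X)+16(g-1).$$

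*(c) If $K_X$ is nef and $\deg X>4c_2(X)$, then $W$ is a cone.*

**Proof:** The smooth hyperplane sections of $W$ are deformation equivalent, so we may take $X$ to be general. Proposition 3.1 replaces $X\subset W$ by a pair $Y\subset V$, where $Y$ is obtained from $X$ by contracting $(-1)$-curves and $Y^3\ge\deg X$. In particular, $c_2(Y)\le c_2(X)$.

If $W$ is not covered by lines, there are three possibilities for this pair. Propositions 3.3 and 3.5 give $Y^3\le4c_2(Y)$ when $K_V+Y$ is nef and when $Y$ is a Del Pezzo surface. In the remaining case $Y$ is a conic bundle over a curve of some genus $g\ge0$, and Proposition 3.4 gives $Y^3\le4c_2(Y)+16(g-1)$. This proves (a) and (b). (The nef case is the main one. If the bound fails there, $V$ carries a foliation by curves, which is forced to have a leaf in a general $Y$.)

Part (c) follows from (a) and Lemma 3.6. ♦

**Theorem 1.2:** *Let $X$ be a smooth projective surface with $K_X$ nef. Let $H$ be a nef divisor such that $H^1(X,\Omega^1_X(K_X+H))\neq0$.*

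*(a) If $H^2>4c_2(X)$, then $X$ contains a rational curve $C$ with $H\cdot C\le3$.*

*(b) If $H^2>\frac{16}{3}c_2(X)$, then $X$ contains a rational curve $C$ with $H\cdot C\le1$.*

**Proof:** Part (a) is Corollary 2.6 and part (b) is Proposition 2.7. ♦

Section 4 shows that both bounds in Theorem 1.1 are attained in arbitrarily large degree, by ruled surfaces. We do not determine the best constant when $K_X$ is nef; it lies between 3 and 4. In particular, for K3 and Enriques surfaces the known bounds quoted above are better than ours.

Several of the ideas we use are well known. Applying Bogomolov's inequality to an extension in order to produce a special curve is Reider's method [R]. The slope estimate of Lemma 2.1 follows Miyaoka [Mi]. Kawamata [K] used destabilizing foliations to bound the degrees of Fano threefolds. The reduction in Proposition 3.1 is standard adjunction theory, as in Campana and Flenner [CF] and Mella [Me]; we include a proof of the form that we need.

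## 2. The Unstable Extension and the Vanishing Theorem

We call a coherent sheaf on a smooth projective surface *semipositive* if $c_1(\mathcal Q)\cdot P\ge0$ for every coherent quotient $\mathcal Q$ and every nef divisor $P$. Quotients and extensions of semipositive sheaves are semipositive. We will use the following two theorems.

* **(F1)** (Miyaoka [Mi].) If $K_X$ is nef, then $\Omega^1_X$ is semipositive.
* **(F2)** (Bogomolov's inequality for nef polarizations [La, Theorem 3.2].) Let $D_1,\ldots,D_{n-1}$ be nef divisors on a smooth projective $n$-fold, with $D_1\cdots D_{n-1}$ numerically nontrivial. Let $\mathcal F$ be a torsion free sheaf of rank $r$, slope semistable with respect to $D_1\cdots D_{n-1}$. Then
$$\big(c_1(\mathcal F)^2-2r\,\mathrm{ch}_2(\mathcal F)\big)\cdot D_2\cdots D_{n-1}\ge0 .$$

**Lemma 2.1:** *Let $\mathcal G$ be a coherent sheaf on a smooth projective surface.*

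*(a) Let $P$ be nef and big. Suppose that $\mathrm{ch}(\mathcal G)=\sum_i(r_i,\gamma_i,d_i)$, where*
$$r_i>0,\qquad 2r_id_i\le\gamma_i^2,\qquad 0\le\gamma_i\cdot P\le a\,r_iP^2 .$$
*Then $2c_2(\mathcal G)\ge c_1(\mathcal G)^2-a\,c_1(\mathcal G)\cdot P$.*

*(b) If $\mathcal G$ is torsion free and semipositive, and $c_1(\mathcal G)$ is nef, then $c_2(\mathcal G)\ge0$.*

**Proof:** (a) By the Hodge index theorem,
$$2d_i\le\frac{\gamma_i^2}{r_i}\le\frac{(\gamma_i\cdot P)^2}{r_iP^2}\le a\,\gamma_i\cdot P .$$
Now sum over $i$, using $2\,\mathrm{ch}_2=c_1^2-2c_2$.

(b) Put $\gamma=c_1(\mathcal G)$ and $P=\gamma+\epsilon P_0$, with $P_0$ ample and $\epsilon>0$ rational. The Harder–Narasimhan factors of $\mathcal G$ with respect to $P$ have nonnegative slopes, since the last one is a quotient of $\mathcal G$. By (F2), part (a) applies with $a=\gamma\cdot P/P^2$. Thus
$$2c_2(\mathcal G)\ge\gamma^2-(\gamma\cdot P)^2/P^2 .$$
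The right side tends to 0 with $\epsilon$, whether or not $\gamma^2=0$. ♦

For the rest of this section, $X$ is a smooth projective surface with $K=K_X$ nef, and $H$ is a nef divisor with $H^2>4c_2(X)$. Since $c_2(X)\ge0$, the divisor
$$A=2K+H$$
is nef and big. We fix an extension
$$0\to T_X\to\mathcal E\to\mathcal O_X(H)\to0. \tag{1}$$
Since $T_X(K)\cong\Omega^1_X$, the bundle $\mathcal E(K)$ is an extension of $\mathcal O_X(K+H)$ by $\Omega^1_X$. It is therefore semipositive, and
$$c_1(\mathcal E(K))=A,\qquad c_2(\mathcal E(K))=c_2(X)+K\cdot(K+H)=c_2(X)+\frac{A^2-H^2}{4}<\frac{A^2}{4}. \tag{2}$$

**Lemma 2.2:** *Suppose that $\mathrm{ch}(\mathcal E(K))=\sum_i(r_i,\gamma_i,d_i)$, where the $r_i$ are positive integers and $2r_id_i\le\gamma_i^2$. Suppose also that the slopes $\gamma_i\cdot A/r_i$ are nonnegative and decrease with $i$. Then $r_1=1$ and $\gamma_1\cdot A>A^2/2$.*

**Proof:** Put $a=\gamma_1\cdot A/(r_1A^2)$. Lemma 2.1(a) and (2) give $(1-a)A^2<A^2/2$, so $a>1/2$. Since $\gamma_1\cdot A\le A^2$, we have $r_1a\le1$, and hence $r_1=1$. ♦

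We say that a map $\mathcal O_X(M)\to\mathcal E$ is *large* if it has only finitely many zeros and
$$(2M-H)\cdot A>0 .$$
This inequality is equivalent to $(M+K)\cdot A>A^2/2$.

A large map cannot factor through $T_X$. Otherwise $\Omega^1_X\cong T_X(K)$ would have a quotient with first Chern class $-M$, which contradicts (F1) because $M\cdot A>0$. Thus the composite $\mathcal O_X(M)\to\mathcal O_X(H)$ vanishes on an effective divisor $B$, and $M\sim H-B$. If $B=0$, then (1) splits.

Restricting to $B$ gives a map
$$v:\mathcal O_B(M)\to T_X|_B$$
with finitely many zeros. We call a component $C$ of $B$ *tangent* if $v$ is tangent to $C$ at a general point of $C$, and *transverse* otherwise. The next three statements concern a fixed large map with $B\ne0$.

**Lemma 2.3:** *Let $C$ be a component of $B$.*

*(a) If $C$ is transverse, then $M\cdot C\le C^2$.*

*(b) If $C$ is tangent and has geometric genus $p$, then $M\cdot C\le2-2p$.*

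*(c) If $C$ is tangent and $M\cdot C=2$, then $C$ is smooth and rational, and it meets no other tangent component.*

**Proof:** (a) The composite of $v|_C$ with $T_X|_C\to\mathcal O_C(C)$ is a nonzero map of line bundles on $C$.

(b) Let $\nu:\tilde C\to X$ be the normalization of $C$. Then $\nu^*v=d\nu\circ u$ for a nonzero rational section $u$ of $T_{\tilde C}\otimes\nu^*\mathcal O_X(-M)$. Near a point $x\in C$, trivialize $\mathcal O_X(M)$ and extend $v$ to a holomorphic vector field on $X$.

Suppose $v(x)\ne0$. This vector field then has a unique integral curve through $x$, which is smooth and must be the germ of $C$. Hence $u$ is regular and nonzero over $x$.

Suppose $v(x)=0$, and consider a branch of $C$ of multiplicity $m$ at $x$. On this branch $\nu^*v$ vanishes to order at least $m$, while $d\nu$ vanishes to order exactly $m-1$. Hence $u$ is regular and vanishes there.

Thus $u$ is regular everywhere, and $2-2p-M\cdot C\ge0$.

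(c) In this case $p=0$ and $u$ has no zeros, so $v$ has no zeros on $C$. The assertions follow from the uniqueness and smoothness of integral curves. ♦

**Lemma 2.4:** *If $B$ is nef, then $B^2<M\cdot B\le c_2(X)$.*

**Proof:** The cokernel $\mathcal Q$ of $\mathcal O_X(M+K)\to\mathcal E(K)$ is torsion free and semipositive, and $c_1(\mathcal Q)=K+B$ is nef. By Lemma 2.1(b) and (2),
$$0\le c_2(\mathcal Q)=c_2(\mathcal E(K))-(M+K)\cdot(K+B)=c_2(X)-M\cdot B .$$
It follows that
$$(M-B)^2=H^2-4M\cdot B\ge H^2-4c_2(X)>0 .$$
We also have $(M-B)\cdot A=(2M-H)\cdot A>0$, so $M-B$ lies in the interior of the positive cone. Since $B$ is nef and numerically nontrivial, the Hodge index theorem gives $(M-B)\cdot B>0$. ♦

**Proposition 2.5:** *The divisor $B$ has a tangent component $C$ which is rational and satisfies $H\cdot C\le3$.*

**Proof:** We first find a component $C$ with $M\cdot C>B\cdot C$. If $B$ is nef, one exists by Lemma 2.4. Otherwise any component with $B\cdot C<0$ will do, since $(M+B)\cdot C=H\cdot C\ge0$.

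For this component, $2M\cdot C>H\cdot C\ge0$. If $C$ were transverse, we would have $C^2\ge M\cdot C>0$, and hence $B\cdot C\ge C^2\ge M\cdot C$, a contradiction. So $C$ is tangent. By Lemma 2.3(b), it is rational and $H\cdot C<2M\cdot C\le4$. ♦

Here is the proof of Theorem 1.2(a).

**Corollary 2.6:** *If $H^1(X,\Omega^1_X(K+H))\ne0$, then some extension (1) admits a large map with $B\neq0$. In particular, $X$ contains a rational curve $C$ with $H\cdot C\le3$.*

**Proof:** By Serre duality, $H^1(X,T_X(-H))\ne0$, so there is a nonsplit extension (1). By (F2) and semipositivity, Lemma 2.2 applies to the Harder–Narasimhan factors of $\mathcal E(K)$ with respect to $A$.

The first factor is thus a saturated subsheaf of rank one. It is therefore a line bundle $\mathcal O_X(M+K)$ whose inclusion has finitely many zeros. The resulting map $\mathcal O_X(M)\to\mathcal E$ is large, and $B\ne0$ because (1) does not split. Now apply Proposition 2.5. ♦

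We now prove Theorem 1.2(b), which is not needed in Section 3.

**Proposition 2.7:** *Suppose that $H^1(X,\Omega^1_X(K+H))\ne0$, and that $H\cdot C\ge2$ for every rational curve $C$ on $X$. Then $H^2\le\frac{16}{3}c_2(X)$.*

**Proof:** Take $M$ and $B=\sum n_CC$ from Corollary 2.6. We first check that $B$ is nef, using Lemma 2.3.

* If $C$ is tangent, then $M\cdot C\le H\cdot C$, so $B\cdot C\ge0$.
* If $C$ is transverse and $C^2\ge0$, then $B\cdot C\ge C^2\ge0$.
* If $C$ is transverse and $C^2<0$, then $B\cdot C\ge-M\cdot C\ge-C^2>0$.

Thus $B$ is nef, and every transverse component satisfies $M\cdot C\le B\cdot C$.

Let $S$ be the set of components with $M\cdot C>B\cdot C$. Each $C\in S$ is tangent and rational. Since $H\cdot C\ge2$, it has $M\cdot C=2$ and $B\cdot C\in\{0,1\}$. By Lemma 2.3(c) it is smooth, so $e_C=-C^2\ge2$ by adjunction. By the same lemma, all other components which meet it are transverse. Letting $D$ run over the transverse components, we get
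$$n_Ce_C=\sum_Dn_D\,(D\cdot C)-B\cdot C. \tag{3}$$

Put $u_D=\sum_{C\in S}(C\cdot D)/e_C$. By (3),
$$\sum_{C\in S}n_C\,M\cdot C\le2\sum_Dn_Du_D. \tag{4}$$
If $C\in S$ meets $D$, then (3) and $e_C\ge2$ show that $n_Ce_C\ge\max(2,n_D-1)$. Hence
$$B\cdot D\ge n_DD^2+\max(2,n_D-1)\,u_D. \tag{5}$$

We claim that $M\cdot D+2u_D\le3B\cdot D$. If $D^2\ge0$, then $M\cdot D+2u_D\le D^2+2u_D\le B\cdot D$ by (5). If $D^2<0$, then (5) and the inequality $n_D\le\frac32\max(2,n_D-1)$ give $2u_D\le B\cdot D-3D^2$. Therefore
$$M\cdot D+2u_D\le B\cdot D-2D^2\le3B\cdot D ,$$
as claimed.

Put $x=M\cdot B$ and $y=B^2$. The tangent components outside $S$ satisfy $M\cdot C\le B\cdot C$, so the claim and (4) give $x\le3y$. By Lemma 2.4 we have $0\le y<x\le c_2(X)$. Thus $y>0$ and $1<x/y\le3$. The Hodge index theorem now gives
$$H^2\le\frac{(x+y)^2}{y}=x\Big(\frac xy+2+\frac yx\Big)\le\frac{16}{3}\,c_2(X).\qquad ♦$$

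## 3. The Main Theorem

Let $W\subset\mathbf P^N$ be an integral threefold with a smooth hyperplane section. Consider a projective $\mathbf Q$-factorial terminal threefold $V$ with a birational map $\phi:V\dashrightarrow W$. Let $\Lambda$ be the linear system without fixed components which defines $\phi$. We call $V$ a *model* of $W$ if a general $Y\in\Lambda$ has the following properties.

* **(M1)** The surface $Y$ is smooth and lies in the smooth locus of $V$, and $Y|_Y$ is ample.
* **(M2)** The map $\phi$ is a local isomorphism at all but finitely many points of $Y$.
* **(M3)** The surface $Y$ is obtained from the corresponding hyperplane section of $W$ by successively contracting $(-1)$-curves, and $Y^3\ge\deg W$.

On a model, $Y$ is a nef and big Cartier divisor, and $\Lambda$ has finite base locus. We write $H=Y|_Y$, so that $H^2=Y^3$. Note that if $V$ is covered by curves $\ell$ with $Y\cdot\ell=1$, then $W$ is covered by lines.

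**Proposition 3.1:** *If $W$ is not covered by lines, then it has a model $V$ for which one of the following holds:*

*(i) $K_V+Y$ is nef;*

*(ii) there is an extremal contraction $f:V\to Z$ onto a smooth curve, whose general fiber is a plane $\mathbf P^2$ on which $Y$ cuts a conic;*

*(iii) $V$ has Picard number one, and $Y$ and $-(K_V+Y)$ are ample.*

**Proof:** A resolution of $W$ which is an isomorphism over the smooth locus is a model. Let $V$ be any model for which $K_V+Y$ is not nef. Since $Y$ is nef, the cone theorem gives a $K_V$-negative extremal ray $R$ with $(K_V+Y)\cdot R<0$. Let $f$ be its contraction. We claim that if $f$ is birational, then the corresponding divisorial contraction or flip $V'$ is again a model.

Suppose that $Y\cdot R=0$. Since $Y|_Y$ is ample, $Y$ contains no curve of $R$, and hence meets none. Thus nothing changes near $Y$.

Suppose that $Y\cdot R>0$. Then every curve $C$ in $R$ has $-K_V\cdot C>Y\cdot C\ge1$. On the other hand, a birational extremal contraction of a terminal threefold with fibers of dimension at most one contracts a curve with $-K_V\cdot C\le1$ [Mo, (2.3.2)]. So $f$ contracts a prime divisor $E$ to a point $p$.

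Each component of $E\cap Y$ is $K_Y$-negative and is contracted by $f|_Y$. These components are therefore disjoint $(-1)$-curves. Put $Y'=f(Y)$. The pair $(V,Y)$ is purely log terminal, hence so is $(V',Y')$, and thus $Y'$ is normal [KM, 3.43 and 5.51]. It follows that $Y\to Y'$ contracts a single $(-1)$-curve, and that $Y'$ is smooth.

Let $r$ be the Cartier index of $Y'$ at $p$. The associated local cyclic cover has degree $r$, is étale away from $p$, and has one point over $p$. The pulled back pair is purely log terminal [KM, 5.20], so the preimage of $Y'$ is normal. Its punctured germ is then a connected étale cover of degree $r$ of the punctured smooth surface germ $(Y',p)$. The latter is simply connected, so $r=1$. Thus $Y'$ is a smooth Cartier divisor, and $V'$ is smooth along it.

Finally, $Y'|_{Y'}$ is the pushforward of $Y|_Y$, since $f^*Y'-Y$ is a multiple of $E$. It is therefore ample, and its square is at least $Y^3$. This proves the claim.

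The steps above are steps of the minimal model program for terminal threefolds, so they exist and terminate ([Mo], [KM]). We arrive either at (i) or at a fiber type extremal contraction $f:V\to Z$ with $-(K_V+Y)$ relatively ample. In the latter case $Y$ is also relatively ample, because it is big.

If $\dim Z=2$, a general fiber $\ell$ has $-K_V\cdot\ell=2$, so $Y\cdot\ell=1$. This is excluded, since $W$ is not covered by lines.

If $\dim Z=1$, a general fiber $G$ is a smooth surface on which $Y|_G$ and $-K_G-Y|_G$ are ample. So $G$ is a Del Pezzo surface without $(-1)$-curves, and $(G,Y|_G)$ is one of
$$(\mathbf P^2,\mathcal O(1)),\qquad(\mathbf P^1\times\mathbf P^1,\mathcal O(1,1)),\qquad(\mathbf P^2,\mathcal O(2)).$$
The first two are covered by curves of degree one, which leaves (ii).

If $\dim Z=0$, we have (iii). ♦

To handle case (i), we need to know how a foliation meets a general hyperplane.

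**Lemma 3.2:** *Suppose that $W$ is not covered by lines. Let $W^\circ$ be a nonempty smooth open subset of $W$, and let $\mathcal M\subset T_{W^\circ}$ be a subbundle of rank one. Then a general hyperplane section of $W^\circ$ is tangent to $\mathcal M$ at some point, but contains no curve which is everywhere tangent to $\mathcal M$.*

**Proof:** For $w\in W^\circ$, let $\ell_w\subset\mathbf P^N$ be the line through $w$ with direction $\mathcal M_w$. Let $I$ be the variety of pairs $(w,h)$, where $h$ is a hyperplane containing $\ell_w$. It is irreducible of dimension $N+1$.

Locally, choose a generator $\partial$ of $\mathcal M$ and regard $h$ as an affine linear function. Then $I$ is given by $h(w)=\partial h(w)=0$. The further condition $\partial^2h(w)=0$ defines a closed subset $I'\subset I$, which does not depend on these choices.

If $I'=I$, the acceleration of each integral curve of $\partial$ is everywhere proportional to its velocity. The integral curves are then pieces of lines, contrary to hypothesis. So $\dim I'\le N$, and the fiber of $I'$ over a general $h$ is finite. A curve in $h$ tangent to $\mathcal M$ would lie in this fiber, which proves the second assertion.

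For the first, choose $(w,h)\in I\setminus I'$ such that $h$ does not contain the tangent space of $W$ at $w$. At $w$ we have $dh\ne0$, $\partial h=0$ and $\partial(\partial h)\ne0$. So $h$ and $\partial h$ have independent differentials at $w$. By the implicit function theorem, every nearby hyperplane is tangent to $\mathcal M$ somewhere. Thus $I$ dominates the space of hyperplanes. ♦

**Proposition 3.3:** *If $W$ is not covered by lines and $V$ is a model with $K_V+Y$ nef, then $H^2\le4c_2(Y)$.*

**Proof:** Suppose that $H^2>4c_2(Y)$. Let $U\to V$ be a resolution which is an isomorphism over the smooth locus, and regard a general $Y$ as a divisor on $U$. Since $K_Y$ is nef, Section 2 applies to $Y$ and to the normal sequence
$$0\to T_Y\to\mathcal E=T_U|_Y\to\mathcal O_Y(H)\to0 .$$

Let $A_U$ be the pullback of $2K_V+3Y=2(K_V+Y)+Y$. It is a nef $\mathbf Q$-divisor, and it restricts on $Y$ to $A=2K_Y+H$. The bundle $\mathcal G=T_U(K_U+Y)$ restricts on $Y$ to $\mathcal E(K_Y)$. Let $\mathcal F_1,\ldots,\mathcal F_k$ be the Harder–Narasimhan factors of $\mathcal G$ with respect to $A_U\cdot Y$, and write
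$$\mathrm{ch}(\mathcal F_i)|_Y=(r_i,\gamma_i,d_i).$$

By (F2), with $D_1$ a multiple of $A_U$ and $D_2=Y$, we have $2r_id_i\le\gamma_i^2$. The sheaf $\mathcal F_k|_Y$ is a quotient of $\mathcal E(K_Y)$, and its first Chern class is $\gamma_k$ because $\mathcal F_k$ is torsion free. Thus $\gamma_k\cdot A\ge0$, and all the slopes are nonnegative. Lemma 2.2 gives $r_1=1$ and $\gamma_1\cdot A>A^2/2$.

Hence $\mathcal M=\mathcal F_1(-K_U-Y)$ is a saturated subsheaf of $T_U$ of rank one. It is invertible, and it is a subbundle outside a closed set of dimension at most one.

The sheaf $\mathcal M$ depends only on the class of $Y$, so we may now choose $Y$ general with respect to it. Since $\Lambda$ has finite base locus, $Y$ meets that closed set in finitely many points. Thus $\mathcal M|_Y\to\mathcal E$ is a large map. Its divisor $B$ is the tangency divisor of $\mathcal M$ along $Y$.

Let $U^\circ$ be the open set on which $\mathcal M$ is a subbundle and $U\dashrightarrow W$ is a local isomorphism. We identify it with an open subset of $W$. By (M2), it contains all but finitely many points of $Y$. Lemma 3.2 now says that $B\ne0$ and that $B$ has no tangent component. This contradicts Proposition 2.5. ♦

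**Proposition 3.4:** *In case (ii) of Proposition 3.1, let $g$ be the genus of $Z$. Then $Y$ is ruled of genus $g$, and $H^2\le4c_2(Y)+16(g-1)$.*

**Proof:** Let $\pi=f|_Y$. The general fiber $F$ of $\pi$ is a smooth conic, and $-K_Y$ is $\pi$-ample. So each singular fiber consists of two $(-1)$-curves meeting transversally at one point.

Let $\Delta$ be the reduced divisor of critical values of $\pi$, let $s=\deg\Delta$, and let $\Sigma\subset Y$ be the set of the $s$ nodes. Then
$$c_2(Y)=s-4(g-1),\qquad K_{Y/Z}^2=-s .$$
We must show that $H^2\le4s$.

The divisor $2K_V+3Y$ is trivial on a general fiber of $f$. Since $f$ is extremal, it has degree zero on every curve contracted by $f$. Thus $2K_{Y/Z}+H$ has degree zero on all components of fibers of $\pi$, and so
$$2K_{Y/Z}+H\sim\pi^*\tau$$
for a divisor $\tau$ on $Z$. This gives $H^2=8\deg\tau-4s$. It is therefore enough to prove that $\deg\tau\le s$.

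Let $\xi\in H^1(Y,T_Y(-H))$ be the class of the normal sequence of $Y$ in $V$. Its restriction to $F$ is nonzero. Indeed, $T_V|_F$ is an extension of $\mathcal O_F$ by $T_{\mathbf P^2}|_F\cong\mathcal O_{\mathbf P^1}(3)^{\oplus2}$, so it receives no nonzero map from $\mathcal O_F(H)\cong\mathcal O_{\mathbf P^1}(4)$.

Consider the exact sequence given by $d\pi$,
$$0\to\mathcal O_Y(-K_{Y/Z})\to T_Y\to\mathcal I_\Sigma\otimes\pi^*T_Z\to0 .$$
The image of $\xi$ in $H^1(Y,\pi^*T_Z(-H))$ is zero, because $d\pi$ extends to $T_V|_Y$ as $df$. So the image of $\xi$ in $H^1(Y,\mathcal I_\Sigma\otimes\pi^*T_Z(-H))$ is the coboundary of a section on $\Sigma$.

Let $\sigma$ be the section of $\mathcal O_Y(\pi^*\Delta)$ which defines $\pi^*\Delta$. It vanishes on $\Sigma$, so multiplication by $\sigma$ kills this coboundary. Hence $\sigma\xi$ comes from an element of
$$H^1\big(Y,\mathcal O_Y(-K_{Y/Z}-H+\pi^*\Delta)\big)=H^1\big(Y,\omega_{Y/Z}\otimes\pi^*\mathcal O_Z(\Delta-\tau)\big)=H^0\big(Z,\mathcal O_Z(\Delta-\tau)\big).$$
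The last equality holds because $\pi_*\omega_{Y/Z}=0$ and $R^1\pi_*\omega_{Y/Z}=\mathcal O_Z$. Since $\sigma\xi$ is nonzero on $F$, this group is nonzero. Thus $\deg\tau\le s$. ♦

**Proposition 3.5:** *Suppose that $W$ is not covered by lines. In case (iii) of Proposition 3.1, $Y$ is a Del Pezzo surface and $H^2\le4c_2(Y)$.*

**Proof:** By adjunction $-K_Y$ is ample, and $H\equiv-aK_Y$ for a rational number $a>0$. Put $d=K_Y^2$, so that $c_2(Y)=12-d$. Suppose that $a^2d>4(12-d)$. We claim that $H$ is very ample and $H^1(Y,T_Y(-H))=0$.

First let $d\ge5$. Every ample divisor on $Y$ is then very ample. Also $a>1$, so $K_Y+H$ is ample. On these surfaces $H^1(Y,\Omega^1_Y(L))=0$ for every ample $L$: for $d\ge6$ this is Bott vanishing for toric varieties, and for $d=5$ it is [T, Theorem 2.1]. The claim follows by Serre duality.

Now let $d\le4$. Then $Y$ contains a $(-1)$-curve, so $a$ is an integer. The anticanonical ring embeds $Y$ in the smooth locus of a weighted projective space $\mathbf P$, as follows.

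| $d$ | $\mathbf P$ | degrees of the equations of $Y$ | our assumption gives |
|---|---|---|---|
| 4 | $\mathbf P^4$ | 2, 2 | $a\ge3$ |
| 3 | $\mathbf P^3$ | 3 | $a\ge4$ |
| 2 | $\mathbf P(1,1,1,2)$ | 4 | $a\ge5$ |
| 1 | $\mathbf P(1,1,2,3)$ | 6 | $a\ge7$ |

Since $a\ge3$, the divisor $H$ is very ample. Since $a$ exceeds the degrees of the equations, $H^0(Y,N_{Y/\mathbf P}(-a))=0$.

Let $w_i$ be the weights. By the Euler sequence and the vanishing of $H^1(Y,\mathcal O_Y(n))$ for all $n$, the group $H^1(Y,T_{\mathbf P}|_Y(-a))$ is dual to the cokernel of the multiplication map
$$\bigoplus_iH^0(Y,\mathcal O_Y(a-1-w_i))\to H^0(Y,\mathcal O_Y(a-1)).$$
This map is onto, because the coordinates generate the anticanonical ring and $a>1$. The normal sequence now gives the claim.

The divisor $-K_V$ is ample, so $H^1(V,\mathcal O_V)=0$. Thus $|Y|$ cuts out the complete system $|H|$ on $Y$. It defines a finite morphism $\psi$, which is birational because $\Lambda\subset|Y|$. The preimage of a suitable hyperplane is $Y$, and $\psi|_Y$ is an embedding. Hence $\psi$ is an embedding near $Y$, and $\psi(Y)$ is a smooth hyperplane section of $\psi(V)$.

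By the claim and the theorem of Zak and L'vovsky, $\psi(V)$ is a cone. So $V$ is covered by curves $\ell$ with $Y\cdot\ell=1$, contrary to hypothesis. ♦

It remains to prove the lemma used for Theorem 1.1(c).

**Lemma 3.6:** *If $W$ is covered by lines and has a smooth hyperplane section with nef canonical class, then $W$ is a cone.*

**Proof:** Take an irreducible family of lines covering $W$. If its general member meets the finite set $\mathrm{Sing}(W)$, then all its members pass through one point, and $W$ is a cone.

Otherwise a general member $\ell$ lies in the smooth locus and is free, so $K_W\cdot\ell\le-2$. A general hyperplane containing $\ell$ misses $\mathrm{Sing}(W)$, and we claim that it cuts out a smooth surface $X'$. Away from $\ell$ this is Bertini's theorem. Along $\ell$ it holds because the linear forms vanishing on $\ell$ generate the rank two bundle $N^*_{\ell/W}(1)$, so a general one gives a section without zeros.

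By adjunction, $K_{X'}\cdot\ell\le-1$. But the smooth hyperplane sections of $W$ are deformation equivalent, and nefness of the canonical class is a deformation invariant of projective surfaces [BHPV, Chapter VI]. This is a contradiction. ♦

## 4. Examples

We first show that the bounds of Theorem 1.1 are attained. Let $Z$ be a smooth curve of genus $g\ge1$, and let $D$ be a divisor on $Z$ of degree $n\ge2g+1$. Embed $W=Z\times\mathbf P^2$ by $\mathcal O_Z(D)\boxtimes\mathcal O_{\mathbf P^2}(2)$. Then $W$ contains no lines and has degree $12n$.

A smooth hyperplane section $X$ is a conic bundle over $Z$. Its discriminant is a section of $\mathcal O_Z(3D)$, and $c_2(X)=3n-4(g-1)$. Thus
$$\deg X=4c_2(X)+16(g-1).$$
This gives equality in (b) for every $g\ge1$, and equality in (a) when $g=1$, with $n$ as large as we like.

Next consider surfaces with nef canonical class. A general sextic in $\mathbf P(1,1,1,3)$ is a K3 surface. Under the embedding given by $\mathcal O(6)$ it is an extendable surface of degree $72=3c_2$ (see [P1]). So the constant 4 in Theorem 1.1(c) cannot be replaced by any number less than 3.

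For a minimal surface of general type, Noether's inequality gives $c_2(X)\le5K_X^2+36$. By Theorem 1.1(c), every extendable embedding of such a surface satisfies
$$\deg X\le20K_X^2+144 .$$

For instance, suppose that $K_X$ is ample, $K_X^2\ge29$ and $m\ge5$. Then no embedding of $X$ with hyperplane class $mK_X$ is extendable. Moreover, Theorem 1.2(a) gives
$$H^1\big(X,\Omega^1_X((m+1)K_X)\big)=0,$$
since no curve has degree at most 3 with respect to $mK_X$. The pluricanonical results of [KLM] often reach $m=4$, but they assume that $|K_X|$ is base point free and nonhyperelliptic. No assumption on $|K_X|$ is needed here. Some lower bound on $K_X^2$ is necessary: as noted in [KLM], a quintic surface embedded by $5K_X$ is a hyperplane section of the 5-uple embedding of $\mathbf P^3$.

Finally, the exceptional curves in Theorem 1.2 cannot be removed by raising the bound on $H^2$. Totaro [T, Section 6] gives K3 surfaces with ample divisors $H$ of arbitrarily large degree and $H^1(X,\Omega^1_X(H))\ne0$. Among them are elliptic surfaces with a cuspidal fiber $C$ such that $H\cdot C=1$.

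Totaro also asks in [T, Section 3] for the locus of polarized Enriques surfaces on which this group is nonzero. Theorem 1.2 does not determine that locus, but it gives a necessary condition. Here $c_2(X)=12$ and $K_X$ is numerically trivial. So such a surface contains a rational curve of degree at most 3 if $H^2>48$, and a rational curve of degree 1 if $H^2>64$.
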